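\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The exact growth condition for isolated singularities of quasi-linear elliptic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\ge0$ be any continuous function and let $1<p<n$. We prove that all positive weak solutions of $0\le-\Delta_pu\le f(u)$ in a punctured ball of $\mathbb R^n$ are asymptotically radial if and only if
\[
\int_0^tf(s)\,ds=O\big(t^{\frac{p(n-1)}{n-p}}\big)\quad\text{as }t\to\infty .
\]
When this condition holds we determine all the asymptotic profiles that occur, and when it fails we construct arbitrarily large solutions. The case $p=n$ and right-hand sides with a gradient factor are also treated.
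\end{abstract}

\section{Introduction}

A basic question about a quasi-linear equation is how large its source term may be before the isolated singularities of its positive solutions cease to resemble radial ones. Let $n\ge2$, $1<p\le n$, $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, and
\[
\eta=\frac{n-p}{p-1},\qquad G(r)=\begin{cases}r^{-\eta},&p<n,\\ \log\frac1r,&p=n.\end{cases}
\]
For a wide class of equations modelled on $\Delta_p$, Serrin \cite{Serrin} showed that such a singularity is removable or comparable with $G(|x|)$. For power sources and $p<n$, his hypotheses stop just short of the exponent $q=\frac{n(p-1)}{n-p}$. Ma and Zang treated this exponent. We write
\[
\underline u(r)=\min_{|x|=r}u(x),\qquad \bar u(r)=\max_{|x|=r}u(x),
\]
and we call $u$ \emph{asymptotically radial} if $\bar u(r)/\underline u(r)\to1$ as $r\to0$.

\begin{thm}[{\cite[Theorem 1.2]{MZ}}]\label{MZ}
Let $1<p<n$, $\tau>0$, and let $u$ be a positive $C^2$ solution of $0\le-\Delta_pu\le\tau u^q$ in $B(0,1)\setminus\{0\}$. Then $u$ is asymptotically radial. Either $u$ has a $C^{1,\alpha}$ extension to $0$, or $|x|^\eta u(x)\to m\in(0,\infty)$, or $|x|^\eta u(x)\to0$ and
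\begin{equation}\label{MZbound}
\liminf_{x\to0}|x|^\eta\Big(\log\frac1{|x|}\Big)^{\eta/p}u(x)\ge\Big(\frac{(n-p)\eta^{p-1}}{p\tau}\Big)^{\eta/p}.
\end{equation}
\end{thm}

For $p=2$ the classification goes back to Aviles \cite{Aviles} for the equation and to Taliaferro \cite{T01,T06} for the inequality. Taliaferro also treated exponential nonlinearities in the plane, and constructed arbitrarily large solutions for nonlinearities of faster growth. In \cite{T13} he asked, for powers of the Laplacian, which continuous nonlinearities admit an a priori bound at the singularity.

For $1<p<n$, radial solutions of equations with power sources were studied by Guedda and V\'eron \cite{GV}. The exact asymptotics of all singular solutions of $-\Delta_pu=u^q$ were recently found by Xu and Yang \cite{XY} and by Ma and Zang \cite{MZ2}. Theorem \ref{MZ} was extended to weak solutions and to systems in \cite{MZ3}. For $p=n$, Ma and Qing \cite{MQ} and Ma and Zang \cite{MZ2} classified the singularities of $0\le-\Delta_nu\le Ce^{Cu}|\nabla u|^b$, $0<b<n$.

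These classifications all assume a pointwise bound on the nonlinearity. Our purpose is to find the condition that is both necessary and sufficient. Let $f:[0,\infty)\to[0,\infty)$ be continuous, with no monotonicity assumed, and consider
\begin{equation}\label{ineq}
0\le-\Delta_pu\le f(u)|\nabla u|^b,\qquad 0\le b<p.
\end{equation}
The principal case is $b=0$, where the gradient factor is $1$. A \emph{solution} is a positive $C^1$ function satisfying \eqref{ineq} in the sense of distributions, in $B(0,1)\setminus\{0\}$ unless another domain is named. By \cite{DiB,Tolk}, this includes all positive weak solutions in $W^{1,p}_{loc}\cap L^\infty_{loc}$. Put
\[
F(t)=\int_0^tf(s)\,ds,\qquad \beta=p-b,\qquad \kappa=\frac{\beta(n-1)}{n-p}=\beta+\frac\beta\eta\quad(p<n).
\]
The condition is that, as $t\to\infty$,
\begin{equation}\label{F}
F(t)=O(t^\kappa)\ \text{ if }p<n,\qquad \log(1+F(t))=O(t)\ \text{ if }p=n.\tag{F}
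\end{equation}

\begin{thm}\label{main}
Let $1<p\le n$ and $0\le b<p-1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{F} holds.
\item[(b)] Every solution of \eqref{ineq} is asymptotically radial.
\item[(c)] For every solution, $u(x)/G(|x|)$ has a finite limit as $x\to0$.
\item[(d)] There is $\varphi:(0,1)\to(0,\infty)$ such that every solution is $O(\varphi(|x|))$ as $x\to0$.
\end{enumerate}
\end{thm}

Under \eqref{F} we can also list the singularities. For $p<n$ let
\[
\Theta(t)=\int_1^t\frac{f(s)}{s^\kappa}\,ds,\qquad C_*=\eta^\eta\Big(\frac{n-p}{\beta}\Big)^{\eta/\beta}.
\]
Let $\Psi$ be the set of nondecreasing, unbounded, $1$-Lipschitz functions $\psi:[0,\infty)\to(0,\infty)$. The symbol $\sim$ means that the ratio of the two sides tends to $1$.

\begin{thm}\label{class}
Let $1<p\le n$ and $0\le b<p$, and assume \eqref{F}. Every solution $u$ of \eqref{ineq} is asymptotically radial and satisfies exactly one of the following.
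\begin{enumerate}
\item $u$ extends to a solution in $B(0,1)$, of class $C^{1,\alpha}$ near $0$ for some $\alpha>0$.
\item $u(x)\sim mG(|x|)$ as $x\to0$, for some $m\in(0,\infty)$.
\item $p<n$, $\Theta(\infty)=\infty$, and for some $\psi\in\Psi$,
\begin{equation}\label{profile}
u(x)\sim C_*|x|^{-\eta}\,\psi\big(\Theta(|x|^{-\eta})\big)^{-\eta/\beta}\quad\text{as }x\to0.
\end{equation}
\end{enumerate}
Conversely, every $m\in(0,\infty)$ occurs in Item 2. If $p<n$ and $\Theta(\infty)=\infty$, then every $\psi\in\Psi$ occurs in Item 3.
\end{thm}

In particular, a solution as in Item 3 satisfies $|x|^\eta u(x)\to0$ and
\begin{equation}\label{lower}
\liminf_{x\to0}|x|^\eta\,\Theta(|x|^{-\eta})^{\eta/\beta}u(x)\ge C_*,
\end{equation}
and the constant is optimal for each $f$. For the equation, \eqref{lower} becomes a limit.

\begin{cor}\label{equation}
Let $1<p<n$ and $0\le b<p$, and assume \eqref{F}. Let $u$ be a solution with $-\Delta_pu=f(u)|\nabla u|^b$ that is unbounded near $0$. If $\Theta(\infty)<\infty$, then Item 2 holds. Otherwise
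\[
\lim_{x\to0}|x|^\eta\,\Theta(|x|^{-\eta})^{\eta/\beta}u(x)=C_*.
\]
\end{cor}

\begin{rmk}
Let $b=0$ and $p<n$, so that $\kappa=q+1$. For $f=\tau t^q$ we have $\Theta(t)=\tau\log t$, and \eqref{lower} is \eqref{MZbound}. Even for this $f$, Theorem \ref{class} sharpens Theorem \ref{MZ}, since it replaces a lower bound by the full list of profiles. Condition \eqref{F} allows $f$ to be arbitrarily large along a sequence. For nondecreasing $f$ it reduces to $f(t)=O(t^q)$. Item 3 occurs if and only if $\int_1^\infty f(t)t^{-q-1}dt=\infty$, which contains the iterated logarithm criterion of \cite[Theorem 1.3]{MZ}.
\end{rmk}

\begin{rmk}
For $p<n$ and the right-hand side $\tau u^a|\nabla u|^b$, $a\ge0$, condition \eqref{F} reads $(n-p)a+(n-1)b\le n(p-1)$. The restriction $b<p-1$ is used only to show that \eqref{F} is necessary, and we do not claim necessity for $p-1\le b<p$. Our counterexamples are $C^1$ weak solutions and need not be $C^2$.
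\end{rmk}

We now outline the proofs. Section \ref{S2} contains preliminaries.

Condition \eqref{F} gives no growth bound on $f$ itself, so the Moser iteration of \cite{MZ} is not available. In Section \ref{S3} we prove a Harnack inequality in which only $F$ appears. A classical exponential substitution (see \cite{KK}) makes $u$ a subsolution wherever its gradient is large, and we then use the sliding cusp argument of Imbert and Silvestre \cite{IS}.

Section \ref{S4} shows that $u/G$ has a limit $m$. Section \ref{S5} proves asymptotic symmetry when $m=0$, by rescaling and a Liouville theorem as in \cite{MZ}.

Section \ref{S6} proves Theorem \ref{class} and Corollary \ref{equation}. The use of $\bar u$ and $\underline u$ in place of spherical means comes from \cite{MZ}. We observe that the least concave majorant of $\bar u$, as a function of $G$, is an exact radial solution of \eqref{ineq}.

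Section \ref{S7} completes the proof of Theorem \ref{main}. Like Taliaferro's examples, ours have tall peaks accumulating at the origin. Since superposition is not available, we obtain them by flattening the poles of a single $p$-harmonic function.

\section{Preliminaries}\label{S2}

We use freely the basic theory of $p$-harmonic and $p$-superharmonic functions in \cite{HKM}, as well as the following results.

\begin{thm}[weak Harnack inequality, \cite{Trud,HKM}]\label{weakH}
There are $\sigma,C>0$, depending only on $n,p$, such that every continuous weak supersolution $w\ge0$ of $-\Delta_pw=0$ in $B(x,4R)$ satisfies
\[
\Big(R^{-n}\int_{B(x,2R)}w^\sigma\Big)^{1/\sigma}\le C\inf_{B(x,R)}w.
\]
\end{thm}

\begin{thm}[\cite{KM92,KM94}]\label{KM}
For every finite Radon measure $\mu\ge0$ on $B(0,2)$ there is a $p$-superharmonic function $W\ge0$ with $-\Delta_pW=\mu$ in $B(0,2)$. It is $p$-harmonic off the support of $\mu$, and
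\[
W(x)\ge c(n,p)\int_0^{1/4}\Big(\frac{\mu(B(x,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}t\qquad\text{for }|x|<1.
\]
\end{thm}

\begin{thm}[\cite{JLM}]\label{JLM}
A continuous function $v$ is $p$-subharmonic if $\Delta_p\varphi(x)\ge0$ whenever $\varphi\in C^2$, $v-\varphi$ has a strict local maximum at $x$, and $\nabla\varphi(x)\ne0$.
\end{thm}

\begin{thm}[{\cite{KV}; see \cite[Theorem 5.3]{MZ}}]\label{Liouville}
If $1<p<n$, every nonnegative $p$-harmonic function in $\mathbb R^n\setminus\{0\}$ equals $a_1|x|^{-\eta}+a_2$ for some constants $a_1,a_2$.
\end{thm}

Suppose that $u\in C^1$ and $\Delta_pu\in L^\infty_{loc}$. If $T\in C^1$ is nondecreasing and $(T')^{p-1}$ is locally Lipschitz, the product rule gives, in the sense of distributions,
\begin{equation}\label{chain}
\Delta_pT(u)=T'(u)^{p-1}\Delta_pu+\big((T')^{p-1}\big)'(u)\,|\nabla u|^p.
\end{equation}
The next lemma is standard.

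\begin{lem}\label{touch}
Let $u\in C^1$ and $\Delta_pu\in L^\infty_{loc}$.
\begin{enumerate}
\item $u\in W^{2,2n}_{loc}$ in the open set $\{\nabla u\ne0\}$.
\item Let $-\Delta_pu\le g$ with $g$ continuous. If $\varphi\in C^2$, $u-\varphi$ has a local maximum at $x_0$, and $\nabla\varphi(x_0)\ne0$, then $-\Delta_p\varphi(x_0)\le g(x_0)$. The symmetric statement holds for $-\Delta_pu\ge g$ and local minima.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point where $\nabla u\neq0$ the equation is uniformly elliptic, and difference quotients give $u\in W^{2,2}$ there. Thus $u$ is a strong solution of a linear equation in nondivergence form with continuous coefficients and bounded right-hand side. Item 1 follows from \cite[Chapter 9]{GT}.

For Item 2, assume $\varphi(x_0)=u(x_0)$ and $-\Delta_p\varphi(x_0)>g(x_0)$. For small $\rho$, the function $\tilde\varphi=\varphi+|x-x_0|^4-\rho^4$ satisfies $-\Delta_p\tilde\varphi>g$ in $B(x_0,\rho)$ and $\tilde\varphi\ge u$ on its boundary. Comparison gives $u(x_0)\le\tilde\varphi(x_0)=u(x_0)-\rho^4$, which is absurd.
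\end{proof}

We use the variable $s=G(r)$ and write $\underline U(s)=\underline u(r)$, $\bar U(s)=\bar u(r)$. The following lemma does not need \eqref{F}, and it defines the number $m$ used from now on.

\begin{lem}\label{minimum}
Let $u$ be a solution. Then $\underline U$ is concave and nondecreasing, so that $m=\lim_{r\to0}\underline u(r)/G(r)\in[0,\infty)$ exists. Locally uniformly in $\rho>0$,
\begin{equation}\label{increment}
\lim_{r\to0}r^\eta\big(\underline u(\rho r)-\underline u(r)\big)=m\big(G(\rho)-G(1)\big).
\end{equation}
Moreover, for each $\theta\in(0,\frac12)$,
\begin{equation}\label{localinf}
\limsup_{x\to0}|x|^\eta\Big(\inf_{B(x,\theta|x|)}u-\underline u(|x|)\Big)\le0.
\end{equation}
\end{lem}

\begin{proof}
Comparison with the functions $a_1G(|x|)+a_2$ on annuli shows that $\underline U$ is concave. Being positive on a half-line, it is nondecreasing, and its one-sided derivatives tend to $m$. Since $G(\rho r)-G(r)=r^{-\eta}(G(\rho)-G(1))$, we get \eqref{increment}.

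Suppose that \eqref{localinf} fails along $x_j\to0$. Put $r_j=|x_j|$ and
\[
v_j(\xi)=r_j^\eta\big(u(r_jO_j\xi)-\underline u(r_j)\big),\qquad g(\xi)=m\big(G(|\xi|)-G(1)\big),
\]
where $O_j$ is a rotation taking a fixed unit vector $e$ to $x_j/r_j$. For some $\delta>0$ we have $v_j\ge2\delta$ on $B(e,\theta)$. Choose $\theta'\in(0,\theta)$ with $g\le\delta$ on $\bar B(e,\theta')$. Let $h$ be the $p$-harmonic function in the domain
\[
D=\{\tfrac12<|\xi|<2\}\setminus\bar B(e,\theta')
\]
with boundary values $g+\delta$ on $\partial B(e,\theta')$ and $g$ on the rest of $\partial D$. Then $h\ge g$. By \eqref{increment} and comparison, $v_j\ge h-o(1)$ uniformly in $\bar D$.

In fact $h>g$ in $D$. If $m=0$, this is the strong maximum principle. If $m>0$, then $\nabla h=\nabla g\ne0$ at any interior contact point. Near such a point $h-g$ solves a linear uniformly elliptic equation and therefore vanishes. The contact set is thus open and closed in $D$, and so it is empty.

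As $g=0$ on the unit sphere, we conclude that $\min_{|\xi|=1}v_j>0$ for large $j$. But this minimum is $0$ by definition.
\end{proof}

\section{A Harnack inequality involving only $F$}\label{S3}

The goal of this section is the following estimate, in which no growth condition is imposed on $f$.

\begin{thm}\label{Harnack}
There is $C_0=C_0(n,p)>1$ such that, if $u$ is a solution in $B(x_0,4R)$ and $0\le k\le u\le H$ there, then
\[
\sup_{B(x_0,R)}(u-k)\le C_0\Big(\inf_{B(x_0,R)}(u-k)+RF(H)^{1/\beta}\Big).
\]
\end{thm}

Taking $k=\inf_{B(x_0,4R)}u$ and rearranging, we obtain
\begin{equation}\label{osc}
\osc_{B(x_0,R)}u\le\Big(1-\frac1{C_0}\Big)\osc_{B(x_0,4R)}u+RF(H)^{1/\beta}.
\end{equation}
The proof rests on two lemmas.

\begin{lem}\label{subst}
Let $u$ be a solution in an open set, let $\gamma>0$, and put
\[
\Phi(t)=\int_0^t\exp\Big(\frac{F(s)}{(p-1)\gamma^\beta}\Big)ds.
\]
In the open set $\{|\nabla u|>\gamma\}$ we have $\Phi(u)\in W^{2,2n}_{loc}$ and $\Delta_p\Phi(u)\ge0$.
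\end{lem}

\begin{proof}
Since $\Phi\in C^2$, the regularity follows from Lemma \ref{touch}. By \eqref{chain}, in this set,
\[
\frac{\Delta_p\Phi(u)}{\Phi'(u)^{p-1}}=\Delta_pu+\gamma^{-\beta}f(u)|\nabla u|^p\ge f(u)|\nabla u|^b\big(\gamma^{-\beta}|\nabla u|^\beta-1\big)\ge0.\qedhere
\]
\end{proof}

The second lemma adapts the measure estimate of \cite{IS}.

\begin{lem}\label{cusp}
Let $w\in C^1(\bar B(0,1))$ satisfy $w(0)=1$ and $w\le K$. Suppose that $w\in W^{2,2n}_{loc}(O)$ and $\Delta_pw\ge0$ in $O=\{x\in B(0,1):|\nabla w(x)|>1\}$. Then $|\{w>\frac14\}|\ge c(n,p,K)>0$.
\end{lem}

\begin{proof}
Note that $K\ge1$. Let $\phi(z)=4K|z|^{1/2}$, $\delta=(8K)^{-2}$, and $Y=\{y\in\bar B(0,\delta):w(y)\le\frac14\}$. Let $E$ be the compact set of points at which $w-\phi(\cdot-y)$ attains its maximum over $\bar B(0,1)$ for some $y\in Y$. For such a pair $x\in E$, $y\in Y$,
\[
w(x)-\phi(x-y)\ge w(0)-\phi(-y)\ge\tfrac12.
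\]
Hence $w(x)\ge\frac12$, and so $x\ne y$. Also $\phi(x-y)\le K$, so $|x-y|\le\frac1{16}$ and $x$ is an interior point. It follows that $\nabla w(x)=\nabla\phi(x-y)$. This vector has length at least $8K$, so $E\subset O$.

The map $\nabla\phi$ is a diffeomorphism of $\mathbb R^n\setminus\{0\}$. Therefore
\[
X(x)=x-(\nabla\phi)^{-1}(\nabla w(x))
\]
is continuous, belongs to $W^{1,2n}_{loc}(O)$, and maps $E$ onto $Y$.

At almost every $x\in E$ the map $\nabla w$ is differentiable, and $D^2w(x)\le D^2\phi(z)$ with $z=x-X(x)$. The eigenvalues of $D^2\phi(z)$ are $\lambda=2K|z|^{-3/2}$ and $-\lambda/2$. Thus $N=\lambda I-D^2w(x)\ge0$. With $e=\nabla w/|\nabla w|$, the inequality $\Delta_pw\ge0$ reads
\[
{\rm tr}\big((I+(p-2)e\otimes e)N\big)\le(n+p-2)\lambda .
\]
Hence $|D^2w(x)|\le C(n,p)\lambda$, and $DX=I-(D^2\phi(z))^{-1}D^2w$ is bounded by $C(n,p)$ almost everywhere on $E$. The area formula is valid for continuous $W^{1,2n}$ maps \cite{MM}, and it gives $|Y|\le C|E|$. Both $E$ and $\bar B(0,\delta)\setminus Y$ lie in $\{w>\frac14\}$. So $|B(0,\delta)|\le(C+1)|\{w>\frac14\}|$.
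\end{proof}

\begin{proof}[Proof of Theorem \ref{Harnack}]
Fix $\gamma>F(H)^{1/\beta}$ and let $L=e^{1/(p-1)}$. The function $\Phi$ of Lemma \ref{subst} satisfies $1\le\Phi'\le L$ on $[0,H]$. Put $w=\Phi(u)-\Phi(k)$. Then $u-k\le w\le L(u-k)$, and Lemma \ref{subst} applies wherever $|\nabla w|>L\gamma$.

Let $\sigma$ be as in Theorem \ref{weakH} and $d(x)=2R-|x-x_0|$. Let $z$ maximize $d^{n/\sigma}w$ on $\bar B(x_0,2R)$. We may assume that the maximum is positive. With $\rho=d(z)/2$, we have $w\le2^{n/\sigma}w(z)$ on $\bar B(z,\rho)$. Either $w(z)<L\gamma\rho$, or Lemma \ref{cusp} applies to $w(z+\rho\,\cdot)/w(z)$ and gives $\rho^nw(z)^\sigma\le C\int_{B(x_0,2R)}w^\sigma$. In both cases
\[
\sup_{B(x_0,R)}w\le\Big(\frac{d(z)}R\Big)^{n/\sigma}w(z)\le C\Big(R^{-n}\int_{B(x_0,2R)}w^\sigma\Big)^{1/\sigma}+CR\gamma.
\]
Now apply Theorem \ref{weakH} to $u-k$ and let $\gamma\downarrow F(H)^{1/\beta}$.
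\end{proof}

\section{The limit of $u(x)/G(|x|)$}\label{S4}

In Sections \ref{S4}--\ref{S6} we assume \eqref{F}. Here we prove the following.

\begin{thm}\label{limit}
Every solution satisfies $u(x)/G(|x|)\to m$ as $x\to0$. If $m>0$ or $p=n$, then $u$ is asymptotically radial.
\end{thm}

The main step is to show that a large value of $u$ at one point raises $u$ on a whole ball. Recall that $\eta=0$ when $p=n$.

\begin{lem}\label{spread}
For each $K\ge1$ there is $c=c(n,p,b,f,K)>0$ with the following property. If $\rho\le1$, $u\ge k\ge0$ is a solution in $B(x,4\rho)$, and $h=u(x)-k\ge(1+k)/K$, then
\[
\inf_{B(x,\rho)}u-k\ge c\min\{h,\rho^{-\eta}\}.
\]
\end{lem}

\begin{proof}
Let $a=\eta$ if $p<n$, and $a=1$ if $p=n$. Put $w=u-k$ and $d(y)=\rho-|y-x|$. Let $z$ maximize $d^aw$ on $\bar B(x,\rho)$, and set $H=w(z)$. Then
\begin{equation}\label{pick}
d(z)^aH\ge\rho^ah,\qquad H\ge h\ge1/K,
\end{equation}
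and $u\le k+2^aH\le(K+2^a)H$ in $B(z,d(z)/2)$.

Let $R_0=A^{-1}H^{-1/\eta}$ if $p<n$, and $R_0=e^{-AH}$ if $p=n$. By \eqref{F} we can fix $A$, independent of $H\ge1/K$, so large that
\[
R_0\,F\big((K+2^a)H\big)^{1/\beta}\le\frac H{2C_0}.
\]
Take $R=\min\{d(z)/8,R_0\}$. Theorem \ref{Harnack} gives $w\ge H/(2C_0)$ on $\bar B(z,R)$. Comparison with a radial $p$-harmonic function in $B(z,3\rho)\setminus\bar B(z,R)$ then yields
\[
w\ge\frac H{2C_0}\cdot\frac{G(2\rho)-G(3\rho)}{G(R)-G(3\rho)}\qquad\text{in }B(z,2\rho)\supset B(x,\rho).
\]
If $p<n$, the right-hand side is at least $cHR^\eta\rho^{-\eta}$, and $HR^\eta\ge\min\{8^{-\eta}\rho^\eta h,A^{-\eta}\}$ by \eqref{pick}. If $p=n$, then \eqref{pick} gives
\[
G(R)-G(3\rho)=\log\frac{3\rho}R\le\max\{\log(24KH),\ \log3+AH\}\le CH,
\]
so the right-hand side is at least a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
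We claim that
\begin{equation}\label{claim}
\bar u(r)-\underline u(r)=o\big(r^{-\eta}+\underline u(r)\big)\quad\text{as }r\to0.
\end{equation}
If not, there are $\delta\in(0,1)$ and $x_j\to0$ with $u(x_j)-\underline u(r_j)\ge\delta(r_j^{-\eta}+\underline u(r_j))$, where $r_j=|x_j|$. Fix $\theta\in(0,\frac18)$ and let $k_j=\underline u((1+4\theta)r_j)$. Since $\underline u$ is nonincreasing, $u\ge k_j$ in $B(x_j,4\theta r_j)$ and
\[
u(x_j)-k_j\ge\delta(r_j^{-\eta}+k_j)\ge\delta(1+k_j).
\]
Lemma \ref{spread}, with $K=1/\delta$ and $\rho=\theta r_j$, gives
\[
r_j^\eta\Big(\inf_{B(x_j,\theta r_j)}u-k_j\Big)\ge c\min\{\delta,\theta^{-\eta}\}=c\delta,
\]
where $c$ does not depend on $\theta$. By \eqref{increment} and \eqref{localinf}, the upper limit of the left-hand side is at most $m(G(1)-G(1+4\theta))$. For small $\theta$ this is a contradiction, and \eqref{claim} follows.

Finally, $r^{-\eta}+\underline u(r)$ is always $O(G(r))$, and it is $O(\underline u(r))$ if $m>0$ or $p=n$. Both assertions now follow from \eqref{claim}.
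\end{proof}

\section{Asymptotic symmetry when $m=0$}\label{S5}

\begin{thm}\label{symmetry}
If $p<n$ and $u$ is a solution with $m=0$, then $u$ is asymptotically radial.
\end{thm}

\begin{proof}
By Theorem \ref{limit}, $\underline u(\frac12)\le u(x)\le|x|^{-\eta}$ for small $x$. Lemma \ref{spread}, with $k=0$ and $\rho=|x|/8$, therefore gives
\[
u(x)\le C\inf_{B(x,|x|/8)}u\qquad\text{for small }x.
\]
Let $r_j\to0$, $\ell_j=\underline u(r_j)$ and $v_j(\xi)=u(r_j\xi)/\ell_j$. Then $\min_{|\xi|=1}v_j=1$. Applying the last inequality along chains of balls, we see that the $v_j$ are locally uniformly bounded in $\mathbb R^n\setminus\{0\}$.

The function $v_j$ solves \eqref{ineq} with a nonlinearity whose primitive is $F_j(t)=(r_j/\ell_j)^\beta F(\ell_jt)$. Since $\ell_j$ is bounded away from $0$, condition \eqref{F} gives, for each fixed $H$,
\begin{equation}\label{Fj}
F_j(H)\le C(H)\,(r_j^\eta\ell_j)^{\beta/\eta}\to0.
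\end{equation}
Iterating \eqref{osc} shows that the $v_j$ are locally equicontinuous. A subsequence converges locally uniformly to a $p$-superharmonic function $v\ge0$ in $\mathbb R^n\setminus\{0\}$.

We show that $v$ is also $p$-subharmonic. Fix a compact annulus and a bound $v_j\le H$ on it. By \eqref{Fj} there are positive $\gamma_j\to0$ with $F_j(H)/\gamma_j^\beta\to0$. Let $\Phi_j$ be the function of Lemma \ref{subst} formed with $F_j$ and $\gamma_j$. Then $\Phi_j'\to1$ uniformly on $[0,H]$. So $w_j=\Phi_j(v_j)\to v$ uniformly on the annulus, and for large $j$ we have $\Delta_pw_j\ge0$ where $|\nabla w_j|>2\gamma_j$.

Suppose that $\varphi\in C^2$, that $v-\varphi$ has a strict local maximum at an interior point $\xi$ of the annulus, and that $\nabla\varphi(\xi)\ne0$. Then $w_j-\varphi$ has local maxima at points $\xi_j\to\xi$, and $|\nabla w_j(\xi_j)|=|\nabla\varphi(\xi_j)|>2\gamma_j$ for large $j$. Lemma \ref{touch} gives $\Delta_p\varphi(\xi_j)\ge0$, whence $\Delta_p\varphi(\xi)\ge0$. By Theorem \ref{JLM}, $v$ is $p$-subharmonic.

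Thus $v$ is $p$-harmonic, and it is radial by Theorem \ref{Liouville}. Hence $v=1$ on the unit sphere, and $\bar u(r_j)/\underline u(r_j)\to1$ along the subsequence. Since $r_j\to0$ was arbitrary, the theorem follows.
\end{proof}

\section{The asymptotic profiles}\label{S6}

We now prove Theorem \ref{class} and Corollary \ref{equation}. For $s=G(r)$ put
\[
\omega(s)=|G'(r)|^{-\beta}=\begin{cases}\eta^{-\beta}s^{-\kappa},&p<n,\\ e^{-\beta s},&p=n.\end{cases}
\]
Let $V\in C^{1,1}_{loc}$ be positive, with $P=V'>0$. By \eqref{chain}, $V(G(|x|))$ satisfies \eqref{ineq} if and only if, almost everywhere,
\begin{equation}\label{ode0}
0\le-(p-1)P^{\beta-2}P'\le\omega f(V).
\end{equation}
This is the same as
\begin{equation}\label{ode}
0\le-(P^\beta)'\le\frac{\beta}{p-1}\,\omega\,\big(F(V)\big)'.
\end{equation}
We call $V$ a \emph{radial profile} if it has these properties on a half-line $(s_0,\infty)$ and $V(s)\to\infty$ as $s\to\infty$.

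\begin{lem}\label{majorant}
If $u$ is a solution and $\underline u(r)\to\infty$ as $r\to0$, there is a radial profile $V$ with $u(x)\sim V(G(|x|))$ and $V'(\infty)=m$.
\end{lem}

\begin{proof}
Let $s_0=G(\frac12)$. By Theorems \ref{limit} and \ref{symmetry}, for each $\varepsilon>0$ the function $\bar U$ lies below a concave function $(1+\varepsilon)\underline U+C_\varepsilon$ on $[s_0,\infty)$. So $\bar U$ has a least concave majorant $V$ there, and $V\sim\underline U\sim\bar U$. In particular $V\to\infty$, and the one-sided derivatives of $V$ are positive and tend to $m$.

Let $\zeta\in C^2$ touch $V$ from above at $s>s_0$. Then $\zeta'(s)$ lies between the one-sided derivatives of $V$ at $s$. We claim that
\begin{equation}\label{visc}
-(p-1)\zeta'(s)^{\beta-2}\zeta''(s)\le\omega(s)f(V(s)).
\end{equation}
If $V(s)>\bar U(s)$, then $V$ is affine near $s$ by minimality, so $\zeta''(s)\ge0$. If $V(s)=\bar U(s)$, then $\zeta(G(|x|))$ touches $u$ from above at a point of the sphere $G(|x|)=s$. In that case \eqref{visc} follows from Lemma \ref{touch} with $g=f(u)|\nabla u|^b$.

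On a compact interval $I\subset(s_0,\infty)$, \eqref{visc} gives $\zeta''(s)\ge-C_I$ for all such $\zeta$, with some $C_I>0$. Hence $V+C_Is^2$ is convex on $I$; otherwise a function with second derivative $-2C_I$ would touch $V$ from above in the interior of $I$. Since $V$ is also concave, $V\in C^{1,1}_{loc}$. At a point $s$ where $V''$ exists, apply \eqref{visc} to the second order Taylor polynomial plus $\varepsilon(\cdot-s)^2$. Letting $\varepsilon\to0$ gives \eqref{ode0}.
\end{proof}

\begin{lem}\label{slope}
Let $V$ be a radial profile and $P=V'$. If $p=n$, then $P(\infty)>0$. If $p<n$, then $\chi(s):=sP(s)/V(s)\to1$ as $s\to\infty$.
\end{lem}

\begin{proof}
Both statements are clear if $P(\infty)>0$. Assume $P(\infty)=0$, so that $V(s)=o(s)$. Integrating \eqref{ode} and using Fubini's theorem, we get
\begin{equation}\label{tail}
P(s)^\beta\le C\int_s^\infty|\omega'(t)|\,F(V(t))\,dt.
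\end{equation}
If $p=n$, then \eqref{F} gives $F(V(t))\le e^{\beta t/2}$ for large $t$. So $P(s)\le Ce^{-s/2}$ and $V$ is bounded, a contradiction.

Let $p<n$. Concavity gives $\limsup\chi\le1$, and hence $V(2s)\le3V(s)$ for large $s$. By \eqref{ode}, \eqref{F} and $\kappa>\beta$,
\[
P(s)^\beta-P(2s)^\beta\le Cs^{-\kappa}F(V(2s))\le C\Big(\frac{V(s)}s\Big)^\kappa=o\Big(\Big(\frac{V(s)}s\Big)^\beta\Big).
\]
As $\chi$ is bounded, it follows that $s(P(s)-P(2s))=o(V(s))$. Consequently, uniformly for $\lambda\in[1,2]$,
\begin{equation}\label{recursion}
\chi(\lambda s)=\frac{\lambda\chi(s)}{1+(\lambda-1)\chi(s)}+o(1).
\end{equation}

If $\chi\to0$, then $V(s)=O(s^\varepsilon)$ for every $\varepsilon\in(0,1)$, and \eqref{tail} gives $P(s)=O(s^{-(1-\varepsilon)\kappa/\beta})$. For small $\varepsilon$ this makes $V$ bounded, which is impossible. So we may fix $\delta$ with $0<\delta<\limsup\chi$.

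The map $t\mapsto2t/(1+t)$ is increasing and exceeds $t$ on $(0,1)$. Choose a sufficiently large $s_1$ with $\chi(s_1)\ge\delta$. By \eqref{recursion} and induction, $\chi(2^is_1)\ge\delta$ for all $i\ge0$. The number $l=\liminf_i\chi(2^is_1)\ge\delta$ satisfies $l\ge2l/(1+l)$, so $l\ge1$. Thus $\chi(2^is_1)\to1$, and \eqref{recursion} gives $\chi\to1$.
\end{proof}

For $p<n$ we introduce $Z=(P/C_*)^{-\beta/\eta}$. Since $Z'=-\eta^{-1}C_*^{\beta/\eta}P^{-\kappa}(P^\beta)'$ and $C_*^{\beta/\eta}=\eta^\beta(n-p)/\beta$, inequality \eqref{ode} is equivalent to
\begin{equation}\label{Z}
0\le Z'\le\chi^{-\kappa}\big(\Theta(V)\big)'.
\end{equation}
Also $\Theta(2t)-\Theta(t)\le t^{-\kappa}F(2t)\le C$ for $t\ge1$, so
\begin{equation}\label{slow}
|\Theta(t)-\Theta(t')|\le C\big(1+|\log(t/t')|\big)\qquad\text{for }t,t'\ge1.
\end{equation}

\begin{lem}\label{convert}
Let $p<n$, $\Theta(\infty)=\infty$ and $\psi\in\Psi$. If a radial profile $V$ satisfies $Z\sim\psi(\Theta(V))$, then $V(s)\sim C_*s\,\psi(\Theta(s))^{-\eta/\beta}$.
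\end{lem}

\begin{proof}
We have $Z\to\infty$, and $V\sim sP=C_*sZ^{-\eta/\beta}$ by Lemma \ref{slope}. Since $\psi$ is $1$-Lipschitz, \eqref{slow} gives
\[
|\psi(\Theta(s))-\psi(\Theta(V))|\le C(1+\log Z)=o(Z).
\]
Hence $Z\sim\psi(\Theta(s))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Asymptotic symmetry was proved in Theorems \ref{limit} and \ref{symmetry}. The three items exclude one another, because the right-hand side of \eqref{profile} is $o(|x|^{-\eta})$ and, by \eqref{slow}, tends to infinity.

Suppose first that $\underline u$ is bounded. Then $u\le M$ near $0$ for some $M$. Testing $-\Delta_pu\ge0$ with $(M-u)\varphi^p$ gives $\int\varphi^p|\nabla u|^p\le C\int|\nabla\varphi|^p$ for cut-off functions $\varphi$ supported in a small punctured ball. A point has zero $p$-capacity, so $u\in W^{1,p}$ near $0$ and \eqref{ineq} holds across $0$. Thus $u$ is a bounded weak solution of $-\Delta_pu=a(x)|\nabla u|^b$ near $0$, with $a$ bounded and $b<p$. By \cite{DiB,Tolk}, Item 1 holds.

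Otherwise $\underline u\to\infty$. If $m>0$, Item 2 holds by Theorem \ref{limit}. Let $m=0$, and take $V$ from Lemma \ref{majorant}. By Lemma \ref{slope}, $p<n$ and $\chi\to1$. Also $Z\to\infty$, so \eqref{Z} forces $\Theta(\infty)=\infty$. Fix a large $s_1$ and set
\[
\tilde Z(s)=Z(s_1)+\int_{s_1}^s\min\big\{Z',(\Theta(V))'\big\}.
\]
By \eqref{Z}, $\min\{1,\chi^\kappa\}Z'\le\tilde Z'\le Z'$, and so $\tilde Z\sim Z$. The increments of $\tilde Z$ are nonnegative and at most those of $\Theta(V)$. Hence $\tilde Z=\psi(\Theta(V))$ for a nondecreasing, unbounded, $1$-Lipschitz function $\psi$ on $[\Theta(V(s_1)),\infty)$. Extending it by a constant to the left gives $\psi\in\Psi$. Lemma \ref{convert} now yields \eqref{profile}.

For the converse, $mG(|x|)$ is a solution for every $m>0$. Next let $p<n$, $\Theta(\infty)=\infty$ and $\psi\in\Psi$. The function $Q(t)=C_*\psi(\Theta(t))^{-\eta/\beta}$ is positive, nonincreasing and locally Lipschitz on $[1,\infty)$. Solve
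\[
V'=Q(V)\ \text{ on }[1,\infty),\qquad V(1)=\max\{1,Q(1)\}.
\]
The solution is concave, unbounded and of class $C^{1,1}_{loc}$. Moreover $V(s)\ge V(1)+(s-1)P(s)\ge sP(s)$, so $\chi\le1$. Since $Z=\psi(\Theta(V))$, inequality \eqref{Z} holds. Therefore $V(|x|^{-\eta})$ is a solution, and it satisfies \eqref{profile} by Lemma \ref{convert}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equation}]
The case $\Theta(\infty)<\infty$ is contained in Theorem \ref{class}. Let $\Theta(\infty)=\infty$, let $V$ be given by Lemma \ref{majorant}, and write $U=\underline U$. By Lemma \ref{slope} and $U\sim V$, we have $U(2s)/U(s)\to2$. By concavity, the right derivative $U'$ satisfies
\[
U(2s)-U(s)\le sU'(s)\le2\big(U(s)-U(s/2)\big).
\]
So $sU'/U\to1$, and the nondecreasing function $\underline Z=(U'/C_*)^{-\beta/\eta}$ satisfies $\underline Z\sim Z$.

If $\zeta$ touches $U$ from below, then $\zeta(G(|x|))$ touches $u$ from below. Using Lemma \ref{touch} and Taylor polynomials as before, we find that $U$ satisfies the reverse of the second inequality in \eqref{ode0} almost everywhere. That is,
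\[
\underline Z'\ge(sU'/U)^{-\kappa}\big(\Theta(U)\big)'\quad\text{almost everywhere}.
\]
Since $\underline Z$ is nondecreasing, integration and \eqref{slow} give $Z\ge(1-o(1))\Theta(V)$. Hence $m=0$ and Item 3 holds. The function $\psi$ constructed above then satisfies $\liminf_{t\to\infty}\psi(t)/t\ge1$. As it is $1$-Lipschitz, $\psi(t)\sim t$, and \eqref{profile} gives the stated limit.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S7}

It remains to construct large solutions when \eqref{F} fails.

\begin{thm}\label{large}
Let $1<p\le n$ and $0\le b<p-1$, and suppose that \eqref{F} fails. Given distinct points $x_j\in B(0,1)\setminus\{0\}$ with $x_j\to0$ and any numbers $N_j$, there is a solution of \eqref{ineq} with $u(x_j)\ge N_j$ for all $j$.
\end{thm}

\begin{proof}
Let $\Gamma(t)=t^\kappa$ if $p<n$, and $\Gamma(t)=e^t$ if $p=n$. For every $A>0$ there are arbitrarily large $a$ with
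\begin{equation}\label{jump}
F(2a)-F(a)\ge2p\,\Gamma(Aa).
\end{equation}
Indeed, otherwise summation over dyadic intervals would give \eqref{F}.

Let $W$ be given by Theorem \ref{KM} for $\mu=\sum_j2^{-j}\delta_{x_j}$. It is positive by the minimum principle. Choose balls $D_j=B(x_j,\rho_j)$, $\rho_j<|x_j|/2$, with disjoint closures in $B(0,1)\setminus\{0\}$. Take them so small that $W$ is $p$-harmonic in $B(x_j,2\rho_j)\setminus\{x_j\}$ and
\[
W(x)\ge c_jG(|x-x_j|)\quad\text{in }D_j,\qquad c_j>0.
\]
The interior gradient estimate \cite{DiB,Tolk} and Harnack's inequality give $|\nabla W|\le CW/|x-x_j|$ in $D_j\setminus\{x_j\}$. Hence, for some $A_j>0$,
\begin{equation}\label{gradW}
|\nabla W|^\beta\le\Gamma(A_jW)\quad\text{in }D_j\setminus\{x_j\}.
\end{equation}

Fix $j$. Since $\beta>1$, we may put $\beta'=\beta/(\beta-1)$. By \eqref{jump} there is $a>\max\{N_j,\max_{\partial D_j}W\}$ such that
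\[
F(2a)-F(a)\ge2\Lambda,\qquad\text{where }\Lambda=p\,\Gamma\big(A_j(1+\beta')a\big).
\]
Let $H$ maximize $F(t)-\Lambda t/a$ on $[a,2a]$. Then
\begin{equation}\label{sun}
F(H)\ge F(2a)-\Lambda\ge F(a)+\Lambda,\qquad F(H)-F(t)\ge\Lambda\,\frac{H-t}a\quad(a\le t\le H).
\end{equation}
Define
\[
S(t)=\min\Big\{1,\Big(\frac{F(H)-F(t)}\Lambda\Big)^{1/\beta}\Big\},\qquad0\le t\le H.
\]
This function is continuous and nonincreasing, and $S(H)=0$. By \eqref{sun}, $S=1$ on $[0,a]$ and $S(t)\ge((H-t)/a)^{1/\beta}$ on $[a,H]$. Therefore
\[
t_*:=\int_0^H\frac{dt}{S(t)}\le(1+\beta')a.
\]
Let $T_j$ be the inverse of $t\mapsto\int_0^t1/S$ on $[0,t_*]$, and let $T_j=H$ on $[t_*,\infty)$. Then $T_j\in C^1$, $T_j'=S(T_j)$, and $T_j(t)=t$ for $t\le a$. The function $(T_j')^{p-1}$ is locally Lipschitz on $[0,t_*)$, where almost everywhere
\[
0\le-\big((T_j')^{p-1}\big)'\le\frac{p-1}{\beta\Lambda}\,f(T_j)\,(T_j')^{b}.
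\]
The right-hand side is bounded, so $(T_j')^{p-1}$ is Lipschitz on $[0,\infty)$. It vanishes on $[t_*,\infty)$.

Set $u=T_j(W)$ in each $D_j$, and $u=W$ elsewhere. Then $u=W$ near $\partial D_j$, and $u$ equals the constant $H\ge N_j$ near $x_j$. The balls accumulate only at the origin, so $u\in C^1(B(0,1)\setminus\{0\})$. At the points of $D_j$ where $W\le t_*$, \eqref{gradW} gives $|\nabla W|^\beta\le\Lambda/p$. Hence \eqref{chain} yields
\[
0\le-\Delta_pu\le f(T_j(W))\,T_j'(W)^b|\nabla W|^b=f(u)|\nabla u|^b\quad\text{in }D_j.
\]
Near every other point of the punctured ball $u$ is $p$-harmonic. So $u$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{class} shows that (a) implies (b). By Lemma \ref{minimum}, (b) implies (c), and clearly (c) implies (d). If (a) fails and $\varphi$ is given, Theorem \ref{large} with $N_j=j\varphi(|x_j|)$ produces a solution that is not $O(\varphi(|x|))$. Thus (d) implies (a).
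\end{proof}

\end{document}
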